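\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theoremint}{Theorem}
\renewcommand{\thetheoremint}{\Alph{theoremint}}
\newtheorem{corint}[theoremint]{Corollary}
\newtheorem{propint}[theoremint]{Proposition}
\newtheorem{questint}[theoremint]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\HMf}{\widehat{\mathit{HM}}}
\newcommand{\HMb}{\overline{\mathit{HM}}}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sw}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
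\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A Lefschetz formula and integral rigidity in Seiberg--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be any non-separating hypersurface in a closed four-manifold with $b^+\geq1$, with a torsion spin$^c$ structure. We write the associated sums of Seiberg--Witten invariants as a Lefschetz number on the reduced Floer homology of $Y$, plus an explicit term which depends on the complement only through its cohomology. These sums are therefore rigid whenever the reduced homology vanishes, which answers a question of Lin and Miller Eismeier. An example shows that their chain-level condition does not suffice to discard the Lefschetz number. As an application, we extend their formula for homology four-tori from non-separating three-tori to punctured three-tori.
\end{abstract}

\maketitle

\section{Introduction}

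Although the Seiberg--Witten invariants detect smooth structures, certain combinations of them are fixed by algebraic topology. The first results of this kind were congruences, beginning with the theorem of Morgan and Szab\'o on homotopy $K3$ surfaces \cite{MS}. For a closed four-manifold $X$, write $\sw(X)$ for the sum of the invariants $\sw(X,\s_X)$ which count zero-dimensional moduli spaces. When $b_1(X)=4$, write $\det(X)$ for the absolute value of the cup product of a basis of $H^1(X;\Z)$. Ruberman and Strle \cite{RS} proved that $\sw(X)\equiv\det(X)\pmod 2$ for spin homology four-tori.

Lin and Miller Eismeier \cite[Theorem A]{LME} found an equality over the integers. If a homology four-torus with $\det(X)\neq0$ contains a non-separating three-torus, and has a spin$^c$ structure which is torsion on it, then
\begin{equation}\label{eq:LME}
\sw(X)=\pm\det(X)\cdot\big|\mathrm{coker}\big(H^2(X)\to H^2(T^3)\big)\big|.
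\end{equation}
Our first result shows that it is enough to embed the punctured torus $T_\circ=T^3\setminus\mathrm{int}\,D^3$.

\begin{theoremint}\label{thm:A}
Let $X$ be a closed four-manifold with $b_1(X)\geq4$. Suppose it contains a smoothly embedded $T_\circ$ for which $H_2(T_\circ)\to H_2(X)$ is injective. If $b_1(X)=4$ and $b^+(X)=3$, then
\[
\sw(X)=\pm\,2^{-\sigma(X)}\det(X)\cdot\big|\mathrm{Tors}\big(H_2(X)/H_2(T_\circ)\big)\big|.
\]
In all other cases $\sw(X)=0$.
\end{theoremint}

In the situation of \eqref{eq:LME} the injectivity is automatic, and the two formulas agree. Example \ref{ex:k4} gives homology tori to which Theorem \ref{thm:A} applies but which contain no non-separating three-torus. Example \ref{ex:k6} shows that the cohomology ring alone does not determine $\sw(X)$. We will also see that the spin$^c$ structure required in \eqref{eq:LME} always exists, so the second alternative of \cite[Theorem A]{LME} never occurs.

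\smallskip
Theorem \ref{thm:A} comes from a formula for arbitrary hypersurfaces. Let $Y\subset X$ be connected and non-separating, and let $W:Y\to Y$ be the cobordism obtained by cutting along it. The two inclusions of $Y$ give a correspondence
\begin{equation}\label{eq:corr}
H^1(Y)\xleftarrow{\ i^*\ }H^1(W)\xrightarrow{\ j^*\ }H^1(Y).
\end{equation}
Let $\sw(X,\s_W)$ be the sum of $\sw(X,\s_X)$ over the $\s_X$ that restrict to $\s_W$ on $W$. Suppose $\s_W$ restricts to a torsion structure $\s$ on both ends. All these $\s_X$ then have formal dimension
\[
d(\s_W)=\tfrac14\big(c_1(\s_W)^2-2\chi(W)-3\sigma(W)\big),
\]
so only the case $d(\s_W)=0$ is of interest. The general rigidity statement \cite[Theorem C]{LME} asserts that $\sw(X,\s_W)$ is determined by $b^+(W)$ and \eqref{eq:corr} when $(Y,\s)$ is an \emph{$RSF$-space}. This is a condition on the Floer chain complex which, among other things, forbids irreducible solutions. Question D of \cite{LME} asks for a condition on homology instead.

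To state our formula, let $\mu$ be the triple cup product form of $Y$. Contraction $\iota_\mu$ is a differential on $\Lambda=\Lambda^*H^1(Y;\R)$, whose homology is the cup homology $\HC(Y)$ \cite{Mark}. The correspondence induces an endomorphism $m_W$ of this complex. In Section \ref{sec:neg} we define a filtration $F_\ell\subset\HC(Y)$, $\ell\in\Z$, depending only on $(Y,\s)$. We write $\HM(Y,\s)$ for reduced monopole Floer homology with untwisted real coefficients, and $\Tr$ for the supertrace.

\begin{theoremint}\label{thm:B}
Let $X$ be a closed four-manifold with $b^+(X)\geq1$, let $Y\subset X$ be any connected non-separating hypersurface, and let $\s$ be a torsion spin$^c$ structure on $Y$. If $\s_W$ restricts to $\s$ on both ends and $d(\s_W)=0$, then
\[
\pm\,\sw(X,\s_W)=\Tr\big(\HM(W,\s_W)\big)+c(W,Y,\s).
\]
When $b^+(W)=0$ and $b_1(W)=b_1(Y)$, the last term is the finite sum
\[
c(W,Y,\s)=\Tr\big(m_W|\,\iota_\mu\Lambda\big)+\sum_{\ell\in\Z}\Tr\big(m_W|\,F_\ell\big).
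\]
Otherwise $c(W,Y,\s)=0$. The sign does not depend on $\s$ or $\s_W$.
\end{theoremint}

For rational homology spheres, formulas of this shape are due to Fr\o yshov \cite{Fro} and, for homology $S^1\times S^3$'s, to Lin, Ruberman and Saveliev \cite{LRS}. The filtration $F_\ell$ plays the role of their correction term; compare \cite{LR,BG}.

Put $\A=\R[U]\otimes\Lambda^*H_1(Y;\R)$. When $b_1(Y)>0$, let $\tau(Y,\s)$ be the three-dimensional Seiberg--Witten invariant, which up to sign is the Turaev torsion \cite{MT,Tur}.

\begin{corint}\label{cor:C}
In the setting of Theorem \ref{thm:B}, assume one of the following.
\begin{enumerate}
\item[(a)] $\HM(Y,\s)=0$.
\item[(b)] The maps $i^*$ and $j^*$ are rational isomorphisms, and $\HM(Y,\s)$ lies in the $\A$-submodule of $\HMf(Y,\s)$ generated by the elements whose degree exceeds the top degree of $\HM(Y,\s)$.
\end{enumerate}
Then $\sw(X,\s_W)=0$ unless $b^+(W)=0$ and $b_1(W)=b_1(Y)$. In that case it is determined up to sign by $(Y,\s)$ and \eqref{eq:corr}, and it equals $\pm\det(i^*)\,\tau(Y,\s)$ if $i^*=j^*$.
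\end{corint}

This answers Question D of \cite{LME}. Condition (a) holds for the zero surgery on any $L$-space knot, so it includes hyperbolic manifolds. The Floer-theoretic part of (b) holds for $S^1\times\Sigma_g$ in every genus, whereas the method of \cite{LME} stops at $g=3$.

Some $RSF$-spaces have nonzero reduced homology, and for these rigidity can fail.

\begin{propint}\label{prop:D}
There are infinitely many $RSF$-spaces $(Y,\s)$ with $H_1(Y)=\Z$ which admit two self-cobordisms having $b^+(W)=0$, $d(\s_W)=0$ and the same correspondence \eqref{eq:corr}, but different values of $\sw(X,\s_W)$.
\end{propint}

Thus \cite[Theorem C]{LME} needs a correction, which Theorem \ref{thm:B} supplies. The results of that paper on three-tori are unaffected. Our proof builds on its self-gluing formula and on its computation of the leading term of $\HMb(W)$, neither of which involves the $RSF$ condition.

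We do not obtain a characterization of the hypersurfaces for which rigidity holds.

\begin{questint}
If $\HM(Y,\s)\neq0$, must the conclusion of Corollary \ref{cor:C} fail for some $W$?
\end{questint}

We do not know the answer even for $S^1\times\Sigma_3$. Nor do we know whether $\sw(X)=\pm1$ for every homology four-torus of determinant one.

\smallskip
\textbf{Organization of the paper.} Section \ref{sec:glue} recalls the self-gluing formula. Section \ref{sec:neg} studies negative definite cobordisms, and Section \ref{sec:trace} proves Theorem \ref{thm:B} and Corollary \ref{cor:C}. Section \ref{sec:ex} contains examples, including the proof of Proposition \ref{prop:D}. Theorem \ref{thm:A} is proved in Section \ref{sec:tori}.

\section{Gluing along a non-separating hypersurface}\label{sec:glue}

Manifolds are smooth, compact, oriented and connected. Floer groups are those of \cite{KM}, with real coefficients unless stated otherwise. Thus $\HM(Y,\s)$ is the kernel of $p_*:\HMf(Y,\s)\to\HMb(Y,\s)$. We fix a homology orientation of $W$, which fixes the signs of all maps induced by $W$, including $m_W$. The ordinary trace is written $\tr$. We write $\s+E$ for the twist of a spin$^c$ structure by the Poincar\'e dual of $E$, and call $W$ \emph{negative definite} if $b^+(W)=0$.

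Let $L\subset H_2(X;\Z)$ be the image of $H_2(Y)$, and let $r$ be its rank. Let $\bar L$ consist of the classes with a nonzero multiple in $L$, and put $Q=L^\perp/\bar L$. Let $V\subset H_1(Y;\R)$ be the image of $H_2(X;\R)$ under intersection with $Y$. The exact sequence
\begin{equation}\label{eq:MV}
0\to\Z\to H^1(X)\to H^1(W)\xrightarrow{i^*-j^*}H^1(Y)\to H^2(X)\to H^2(W)
\end{equation}
identifies $\mathrm{coker}(i^*-j^*)$ with $L$, and $V$ with the annihilator of the image of $i^*-j^*$. The spin$^c$ structures on $X$ extending a given $\s_W$ form one $L$-orbit.

\begin{lemma}\label{lem:top}
We have $\dim V=r$ and
\[
b^+(X)=b^+(W)+r,\qquad b_1(W)-b_1(Y)=b_1(X)-1-r.
\]
The lattice $Q$ is unimodular of signature $\sigma(X)$, and is negative definite if $W$ is. The first Chern class gives a bijection from the $\bar L$-orbits of spin$^c$ structures on $X$ that are torsion on $Y$ to the characteristic vectors of $Q$. In particular, such structures exist.
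\end{lemma}

\begin{proof}
The subgroup $L$ is isotropic, and the image of $H_2(W;\R)$ in $H_2(X;\R)$ is $L^\perp\otimes\R$. Together with \eqref{eq:MV}, this gives the first two sentences.

A spin$^c$ structure is torsion on $Y$ exactly when its first Chern class vanishes on $L$. The homomorphism $x\mapsto x^2\bmod2$ vanishes on $\bar L$, so it lifts to an integral functional on the free group $H_2(X)/\bar L$. This functional is characteristic, and so is the first Chern class of some spin$^c$ structure, modulo torsion. The set of spin$^c$ structures torsion on $Y$ is therefore nonempty. The group $L^\perp$ acts freely and transitively on it, with $E$ changing $c_1$ by $2E$. The bijection follows.
\end{proof}

For negative definite $W$, the lemma gives $\frac12(\chi(X)+\sigma(X))=b_1(Y)-b_1(W)$. Hence
\begin{equation}\label{eq:deg}
d(\s_W)=b_1(W)-b_1(Y)+2\delta(\s_W),\qquad \delta(\s_W)=\tfrac18\big(c_1(\s_W)^2-\sigma(W)\big)\in\Z.
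\end{equation}
We will use Elkies' theorem \cite{Elk}: a negative definite unimodular lattice of rank $n$ has a characteristic vector of square at least $-n$, and has one of square greater than $-n$ unless it is diagonal.

A real $2$-cycle $h$ in $X$ meets $Y$ in a $1$-cycle $\eta$ and cuts open to a chain $\nu$ in $W$. These define a local system $\Gamma_\eta$ and a morphism $\Gamma_\nu$, as in \cite[Section 3.7]{KM}.

\begin{prop}[{\cite[Propositions 2.1 and 2.3, Lemma 2.2]{LME}}]\label{prop:glue}
Suppose $[\eta]\neq0$. Assume that $b^+(X)\geq2$, or that $b^+(X)=1$ and $\s_W$ is torsion on the ends. Then
\[
\sum_{\s_X|_W=\s_W}\sw(X,\s_X)\,e^{\langle c_1(\s_X),h\rangle}=\pm\Tr\big(\HMf(W,\s_W;\Gamma_\nu)\big).
\]
When $b^+(X)=1$, the invariants of spin$^c$ structures torsion on $Y$ do not depend on the chamber.
\end{prop}

\section{Negative definite cobordisms}\label{sec:neg}

\subsection{A filtration of cup homology}
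Let $\s$ be torsion, and choose a perfect Morse function on the torus $\mathbb T_Y=H^1(Y;\R)/H^1(Y;\Z)$. The complex $\bar C$ computing $\HMb(Y,\s)$ has one tower of generators over each critical point. Grade it by integers so that
\[
\bar C_k=\bigoplus_{q\equiv k\ (2)}\Lambda^q,
\]
where $q$ is the Morse index, and grade $\HMf$ so that $p_*$ has degree zero. The resulting parity agrees with the canonical one up to a shift independent of $\s$. Filter $\bar C$ by $q$. We need the following facts.

\begin{enumerate}
\item[(F1)] The differential lowers the filtration. With coefficients in $\Gamma_\eta$, its leading term is the Morse differential of $\mathbb T_Y$ twisted by $\eta$. With untwisted coefficients, the only nonzero differential in the spectral sequence is $d^3=\pm\iota_\mu$. So $\gr\HMb_k=\bigoplus_{q\equiv k}\HC^q(Y)$. See \cite[Sections 33--35]{KM} and \cite[Section 3.1]{LME}.
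\item[(F2)] The map $U$ preserves the filtration and induces the identity of $\HC(Y)$. A class $\gamma\in H_1(Y;\R)$ lowers the filtration by one and induces $\pm\iota_\gamma$. (It acts by weighting the trajectories in the differential by a cocycle representing $\gamma\in H^1(\mathbb T_Y)$, so this follows from (F1).)
\item[(F3)] Let $(Z,\ft):Y_-\to Y_+$ be a cobordism with torsion ends. If $b^+(Z)>0$, then $\HMb(Z,\ft)=0$ \cite[Proposition 27.2.4]{KM}. If $b^+(Z)=0$, the chain map shifts the filtration by at most $b_1(Z)-b_1(Y_-)$. Its term of exactly this shift is the map of Morse complexes, twisted or not, induced by $\mathbb T_{Y_-}\leftarrow\mathbb T_Z\to\mathbb T_{Y_+}$ \cite[Theorem 3.2]{LME}.
\end{enumerate}

In the untwisted case we call this leading term $m_Z$. It pulls a homology class of $\mathbb T_{Y_-}$ back to $\mathbb T_Z$ and pushes it forward to $\mathbb T_{Y_+}$, and it is a map of cup complexes. If transversality requires different Morse functions at the two ends of a self-cobordism, we compose with the map of a cylinder, to which (F3) also applies.

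Suppose $b_1(W)=b_1(Y)$, and write $A=i^*$ and $B=j^*$ in suitably oriented integral bases. Then $m_W$ is polynomial in the entries of $A$ and $B$, and for invertible $A$ it is given by
\begin{equation}\label{eq:mW}
m_W=\det(A)\,\Lambda^*(BA^{-1}).
\end{equation}
By continuity, for every endomorphism $G$ of $H^1(Y;\R)$ we have
\begin{equation}\label{eq:det}
\Tr\big(\Lambda^*(G)\,m_W\big)=\det(A-GB).
\end{equation}
Likewise $m_W$ commutes with $\iota_v$ for $v\in V$, since $vA=vB$.

Let $I_k\subset\HMb_k(Y,\s)$ be the image of $p_*$, and define
\[
F_\ell=\bigoplus_q F^q_\ell,\qquad F_\ell^q=\gr_q I_{q+2\ell}\subset\HC^q(Y).
\]
By (F2) we have $F_{\ell+1}\subset F_\ell$, and each $\iota_\gamma$ preserves $F_\ell$. We have $F_\ell=0$ for $\ell\gg0$, and $F_\ell=\HC(Y)$ for $\ell\ll0$. Cobordism maps preserve $I$. So (F3) and \eqref{eq:deg} give
\begin{equation}\label{eq:shift}
m_Z(F_\ell)\subset F_{\ell+\delta(\ft)}
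\end{equation}
for every negative definite cobordism $(Z,\ft)$ from $(Y,\s)$ to itself. Applied to a cylinder, the same argument shows that the filtration is independent of choices, up to translating $\ell$.

\subsection{Nilpotence}
When $b_1(W)>b_1(Y)$, the leading term in (F3) raises the filtration, and lower terms could contribute to a trace. We rule this out by comparing spin$^c$ structures. The comparison is inspired by the relations of Ozsv\'ath and Szab\'o for surfaces of negative square \cite{OSthom}.

\begin{lemma}\label{lem:vanish}
Given torsion $(Y_\pm,\s_\pm)$, there is a constant $C$ with the following property. Let $(Z,\ft)$ be a negative definite cobordism between them. If $d(\ft+\Sigma)>C$ for some $\Sigma\in H_2(Z;\Z)$, then $\HMb(Z,\ft)=0$.
\end{lemma}

\begin{proof}
The subspace $I$ is everything in low degrees and zero in high degrees. So a $U$-equivariant map $\HMb(Y_-)\to\HMb(Y_+)$ which preserves $I$ and has large enough degree is zero. Put $\ft'=\ft+\Sigma$. We may therefore choose $C$ so that the maps $\HMb(\alpha\,|\,Z,\ft')$ with an insertion $\alpha\in\Lambda^kH_1(Z)$ vanish for all $k\leq b_1(\partial Z)$.

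If $\Sigma^2=0$, then $\Sigma$ is in the radical of the intersection form. In this case $d(\ft)=d(\ft')$ and we are done. Otherwise represent $\Sigma$ by a connected surface of genus $g$, with normal disc bundle $D$ and $S=\partial D$. Factor $Z=Z'\circ P$, where
\[
P=(Y_-\times[0,1])\,\natural\,D:\ Y_-\to Y_-\#S.
\]
The structures $\ft$ and $\ft'$ agree on $Z'$. Let $f$ and $f'$ be the maps on $\HMb$ which they induce on $P$.

As $\Sigma^2\neq0$, we have $H^1(S)=H^1(\Sigma)$, and the triple cup product of $S$ vanishes. Thus $\HC(Y_-\#S)=\HC(Y_-)\otimes\Lambda^*H^1(\Sigma)$, and $m_P$ is the product with a top degree form. By (F2) and (F3), the map
\[
\Lambda^*H_1(\Sigma;\R)\otimes\HMb(Y_-)\to\HMb(Y_-\#S),\qquad \alpha\otimes x\mapsto\alpha\cdot f'(x),
\]
is an isomorphism on associated graded spaces. It is therefore an isomorphism.

Diffeomorphisms of $\Sigma$ fixing a disc extend to diffeomorphisms of $P$ that fix $Y_-\times[0,1]$ and preserve $\ft$, $\ft'$ and the homology orientation. They fix the images of $f$ and $f'$ pointwise. Under the isomorphism above, they act through $\mathrm{Sp}(2g,\Z)$ on the first factor, where the invariants are the polynomials in the intersection form $\omega\in\Lambda^2H_1(\Sigma)$. So $f(x)=\sum_k\omega^k\cdot f'(x_k)$ for some $x_k$. Since $H^1(P)\to H^1(Y_-\#S)$ is onto, the composition law involves a single spin$^c$ structure, and gives
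\[
\HMb(Z,\ft)(x)=\sum_k\pm\,\HMb(\omega^k\,|\,Z,\ft')(x_k).
\]

The terms with $2k\leq b_1(\partial Z)$ vanish by the choice of $C$. In $\Lambda^2H_1(Z;\R)$, the class $\omega$ is the form $(u,w)\mapsto\langle u\cup w,\Sigma\rangle$ on $H^1(Z;\R)$. If $u$ vanishes on $\partial Z$, then $u\cup w$ is dual to a class of square zero in $H_2(Z;\R)$. That class is orthogonal to $\Sigma$, because $b^+(Z)=0$. Hence $\omega$ has rank at most $b_1(\partial Z)$, and the remaining terms vanish as well.
\end{proof}

\begin{prop}\label{prop:nil}
Suppose $W$ is negative definite, $d(\s_W)=0$ and $b_1(W)\neq b_1(Y)$. Then $\HMb(W,\s_W)$ is nilpotent.
\end{prop}

\begin{proof}
If $b_1(W)<b_1(Y)$, the map lowers the filtration. Suppose $b_1(W)>b_1(Y)$, and extend $\s_W$ to $\s_X$. By Lemma \ref{lem:top}, Elkies' theorem and \eqref{eq:deg}, there is $E\in L^\perp$ with $d(\s_X+E)>0$. The class $E$ meets $Y$ in a torsion class, which we represent by a knot.

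Attaching a $2$-handle along this knot gives cobordisms $P_+:Y\to Y_+$ and $P_-:Y_-\to Y$, and we choose the framings so that each has $b^-=1$. They are negative definite, and $H^1(P_\pm;\R)$ restricts isomorphically to both ends. Fix extensions of $\s$ over $P_\pm$. These are torsion on $Y_\pm$, and they induce isomorphisms on $\HMb$ by (F3).

In $Z_n=P_+\circ W^n\circ P_-$, take $n$ cut-open copies of $E$ and cap them with the cores of the two handles. This gives a closed class $\Sigma_n$. Let $\ft$ be any spin$^c$ structure on $Z_n$ which restricts to the chosen ones on the pieces. Additivity of $d$ gives
\[
d(\ft+\Sigma_n)=n\,d(\s_X+E)+\text{constant}.
\]
For large $n$ we get $\HMb(Z_n,\ft)=0$ for every such $\ft$, by Lemma \ref{lem:vanish} if $b^+(Z_n)=0$ and by (F3) otherwise. Summing over $\ft$ gives $\HMb(P_+)\HMb(W,\s_W)^n\HMb(P_-)=0$, and the outer factors are invertible.
\end{proof}

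\section{The trace formula}\label{sec:trace}

In this section $\tr(M)$ denotes the trace of the map which $(W,\s_W)$ induces on $M$.

\subsection{Proof of Theorem \ref{thm:B} when $r>0$}
Choose $h$ with $[\eta]\neq0$. The matrix entries of the differentials and chain maps for $\Gamma_{t\eta}$ and $\Gamma_{t\nu}$ are finite sums of exponentials in $t$. We regard them as elements of the discrete valuation ring $R$ of germs of real analytic functions at $t=0$, with fraction field $K$. Setting $t=0$ recovers the untwisted theory.

Let $\hat H_k$ and $\bar H_k$ be the from and bar homology groups over $R$. They are finitely generated, $\hat H_k=0$ for $k\gg0$, and $p_*:\hat H_k\to\bar H_k$ is an isomorphism for $k\ll0$. The twisted Morse complex of $\mathbb T_Y$ is acyclic for $t\neq0$, so $\bar H_k$ is a torsion module. Proposition \ref{prop:glue}, applied to $th$ as $t\to0$, gives
\[
\pm\sw(X,\s_W)=\sum_k(-1)^k\tr(\hat H_k\otimes K)\big|_{t=0}.
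\]

For a finitely generated $R$-module $M$ with an endomorphism, let $M[t]$ be the kernel of $t$. Treating the torsion submodule and the free quotient separately, one finds
\[
\tr(M/tM)-\tr(M[t])=\tr(M\otimes K)\big|_{t=0}.
\]
The universal coefficient sequence $0\to\hat H_k/t\hat H_k\to\HMf_k\to\hat H_{k-1}[t]\to0$ therefore yields
\[
\tr(\HMf_k)=\tr(\hat H_k\otimes K)\big|_{t=0}+\tr(\hat H_k[t])+\tr(\hat H_{k-1}[t]).
\]
Take the alternating sum over $k\geq n$, where $n$ is even and very negative, and use $\HMf_k/\HM_k=I_k$. We obtain
\begin{equation}\label{eq:main}
\pm\sw(X,\s_W)=\Tr\big(\HM(W,\s_W)\big)+\sum_{k\geq n}(-1)^k\tr(I_k)-\tr\big(\bar H_{n-1}/t\bar H_{n-1}\big).
\end{equation}
Both $I_k$ and $\bar H_k/t\bar H_k$ are invariant subspaces of $\HMb_k$. If $b^+(W)>0$ or $b_1(W)\neq b_1(Y)$, then $\HMb(W,\s_W)$ is nilpotent by (F3) and Proposition \ref{prop:nil}. The last two terms of \eqref{eq:main} then vanish, as required.

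Now suppose $b^+(W)=0$ and $b_1(W)=b_1(Y)$. Let $\lambda_q$, $h_q$ and $\beta_q$ be the traces of $m_W$ on $\Lambda^q$, on $\HC^q$ and on $\iota_\mu\Lambda^{q+3}$. Then
\begin{equation}\label{eq:lhb}
\lambda_q=h_q+\beta_q+\beta_{q-3}.
\end{equation}
Since $r>0$, equation \eqref{eq:det} gives $\sum(-1)^qh_q=\sum(-1)^q\lambda_q=\det(A-B)=0$. This shows that the sum defining $c(W,Y,\s)$ is finite. It also shows that only finitely many of the numbers $z_q=\sum_{a\leq q}(-1)^{q-a}\lambda_a$ are nonzero.

We compute the last term of \eqref{eq:main} first. The cycles $Z_k\subset\bar C_k$ over $R$ form a direct summand. The space $\bar H_k/t\bar H_k$ is the quotient of $Z_k/tZ_k$ by the untwisted boundaries. By (F1) and (F3), the trace on those boundaries is $\sum_{q\equiv k}\beta_q$. Over $K$ the leading term of the differential is acyclic, so $\gr(Z_k\otimes K)$ is the sum of the twisted Morse cycles of index $q\equiv k$. By acyclicity again, the trace on the Morse cycles of index $q$ is the alternating sum of the traces on the Morse chains of index at most $q$. At $t=0$ this is $z_q$. Hence
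\begin{equation}\label{eq:rho}
\tr\big(\bar H_{n-1}/t\bar H_{n-1}\big)=\sum_{q\text{ odd}}(z_q-\beta_q).
\end{equation}

For the middle term, pass to associated graded spaces:
\[
\sum_{k\geq n}(-1)^k\tr(I_k)=\sum_\ell\ \sum_{q\geq n-2\ell}(-1)^q\tr(m_W|F^q_\ell).
\]
If $2\ell\geq n$, the inner sum is $\Tr(m_W|F_\ell)$. If $2\ell<n$, then $F_\ell=\HC(Y)$, on which $m_W$ has supertrace zero. With $s=n-2\ell$, equation \eqref{eq:lhb} shows that the inner sum is then
\[
\sum_{q\geq s}(-1)^qh_q=-\sum_{q<s}(-1)^qh_q=z_{s-1}-\beta_{s-1}+\beta_{s-2}-\beta_{s-3}.
\]
Summing over $s=2,4,\dots$, we find that the middle term of \eqref{eq:main} equals
\[
\sum_\ell\Tr(m_W|F_\ell)+\sum_{q\text{ odd}}(z_q-2\beta_q)+\sum_{q\text{ even}}\beta_q.
\]
Subtracting \eqref{eq:rho} leaves $\sum_\ell\Tr(m_W|F_\ell)+\sum_q(-1)^q\beta_q=c(W,Y,\s)$. \qed

\subsection{Proof of Theorem \ref{thm:B} when $r=0$}
Proposition \ref{prop:glue} does not apply to $Y$, so we change the hypersurface. We have $b^+(W)=b^+(X)>0$. The maps which $W$ induces on $\HMf(Y,\s)$ therefore have image in $\HM(Y,\s)$.

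Choose $\alpha\in H_2(W)$ with $n=\alpha^2>0$ and $|\langle c_1(\s_W),\alpha\rangle|\leq n$; a large multiple of any class of positive square will do. Blow up $n$ points of $W$, with exceptional classes $E_a$, and put $\Sigma=\alpha-\sum E_a$. Then $\Sigma^2=0$. As $\langle c_1,\alpha\rangle\equiv n\pmod2$, we can extend $\s_W$ so that $\langle c_1,E_a\rangle=\pm1$ and $\langle c_1,\Sigma\rangle=0$. By the blow-up formulas \cite[Section 39.3]{KM}, \cite{FS}, this changes neither side of the desired equality. We keep the names $X$, $W$ and $\s_W$.

Represent $\Sigma$ by a connected surface and factor $W=W_2\circ W_1$, where
\[
W_1=(Y\times[0,1])\,\natural\,(\Sigma\times D^2):\ Y\to Y'=Y\#(S^1\times\Sigma).
\]
The restriction of $\s_W$ to $Y'$ is torsion. The class $h=E_1$ misses $Y$, and meets $Y'$ in a generator of the circle factor. Cutting $X$ along $Y'$ gives $W_1\circ W_2$. The spin$^c$ structures on $W$ which agree with $\s_W$ on both $W_1$ and $W_2$ are the $\s_k=\s_W+k\Sigma$, $k\in\Z$. All of these have $d=0$.

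Apply Proposition \ref{prop:glue} to $Y'$ and $th$, with $t\neq0$. The twisted homology of $Y'$ is finite-dimensional, so we may exchange the two factors in the trace. The composition law then gives
\[
\sum_k\sw(X,\s_k)\,e^{t\langle c_1(\s_k),h\rangle}=\pm\sum_k\Tr\big(\HM(W,\s_k)\big)\,e^{t\langle c_1(\s_k),h\rangle}.
\]
Both sums are finite by compactness, and the exponents are distinct because $\Sigma\cdot h=1$. Comparing the terms with $k=0$ proves the formula. One surface $\Sigma$ serves any finite collection of spin$^c$ structures, so the sign is uniform. \qed

\subsection{Proof of Corollary \ref{cor:C}}
In case (a), the first two assertions are immediate.

In case (b), let $P\subset\HMf(Y,\s)$ be the sum of the graded pieces above the top degree of $\HM(Y,\s)$. It injects into $\HMb$, and so inherits the Morse filtration. Let $\alpha$ be the automorphism of $\A$ induced by $j_*^{-1}i_*$. The multiplication map $\A\otimes P\to\HMf(Y,\s)$ intertwines $\alpha\otimes\HMf(W)$ with $\HMf(W)$. By hypothesis, it identifies $\HM(Y,\s)$ with a subquotient $M_1/M_0$ of $\A\otimes P$, and the $M_a$ do not depend on $W$. If $b^+(W)>0$, then $\HMf(W)$ vanishes on $P$, and hence on $\HM(Y,\s)$. If $b^+(W)=0$, then (F3) gives
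\[
\Tr\big(\HM(W,\s_W)\big)=\Tr\big(\alpha\otimes m_W\,|\,\gr M_1/\gr M_0\big),
\]
which depends only on \eqref{eq:corr}.

In both cases, \eqref{eq:mW} shows that for negative definite $W$ with $i^*$ invertible,
\begin{equation}\label{eq:mono}
\sw(X,\s_W)=\pm\det(i^*)\cdot\Phi\big(j^*(i^*)^{-1}\big),
\end{equation}
where the function $\Phi$ depends only on $(Y,\s)$. The product cobordism gives $\Phi(1)=\pm\tau(Y,\s)$. Finally, if $i^*=j^*$ is singular, then $m_W=0$. \qed

\section{Examples}\label{sec:ex}

We use the isomorphism of $\A$-modules between monopole and Heegaard Floer homology \cite{KLT}. It is applied only to the groups of three-manifolds, never to the cobordism maps. We also use the Meng--Taubes formula \cite{MT} in the following form. For the mapping torus of $\phi:\Sigma_g\to\Sigma_g$, the sum of the invariants over the spin$^c$ structures with $\langle c_1,\Sigma_g\rangle=0$ is, up to sign, the coefficient of $t^{g-1}$ in
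\[
\zeta_\phi(t)=\det(1-t\phi_*)/(1-t)^2.
\]

\begin{example}
For $Y=T^3$ the reduced homology vanishes, and each $F_\ell$ is zero or everything \cite[Example 4.1]{LME}. Moreover $\iota_\mu\Lambda=\Lambda^0$. So $c(W,Y,\s)=\det(i^*)$ when $b^+(W)=0$ and $b_1(W)=3$, and we recover \cite[Theorem B]{LME}.
\end{example}

\begin{example}
Let $Y$ be the zero surgery on an $L$-space knot with symmetrized Alexander polynomial $\sum a_kt^k$. By the surgery formula \cite{OSint}, $\HF^+(Y,\s)$ is the homology of the cone of a map between two towers. Both towers must survive, so the map is zero and $\HM(Y,\s)=0$. If $b^+(W)=0$ and $b_1(W)=1$, then $r=1$, which forces $i^*=j^*$. For $d(\s_W)=0$ we conclude that
\[
\sw(X,\s_W)=\pm\det(i^*)\sum_{k>0}ka_k.
\]
For all other $W$ the invariant is zero. The $(-2,3,7)$ pretzel knot gives a hyperbolic example, with $\sum ka_k=2$.
\end{example}

\begin{example}
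Let $Y=S^1\times\Sigma_g$, with its torsion spin$^c$ structure. We check condition (b). Jabuka and Mark \cite[Section 2]{JM} compute $\HF^+(Y,\s)$ from a surgery triangle. Its other two terms are $\HF^+(\#^{2g}S^1\times S^2)$ and a quotient of $\Lambda^*H^1(\Sigma_g)[U,U^{-1}]$ which agrees with it in high degrees. Dualizing gives an exact sequence
\[
M\to\A'\to\HMf(Y,\s)\to M.
\]
Here $\A'=\R[U]\otimes\Lambda^*H_1(\Sigma_g)$, the middle map is $\A'$-linear, and $M$ is a torsion-free $\R[U]$-module of the same rank as $\A'$. Let $\psi$ be the image of $1\in\A'$. The $U$-torsion submodule $\HM(Y,\s)$ lies in $\A'\psi$. If $\psi$ were torsion, then $M\to\A'$ would be an isomorphism after inverting $U$, contradicting $\HMb(Y,\s)\neq0$. So $\HM(Y,\s)$ lies in degrees below that of $\psi$, as (b) requires.

Suppose $W$ is negative definite, $d(\s_W)=0$, $i^*$ is a rational isomorphism, and $j^*=(1\times\phi)^*i^*$. By \eqref{eq:mono} we may compare $W$ with the mapping cylinder of $1\times\phi$. This gives
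\[
\sw(X,\s_W)=\pm\det(i^*)\cdot\big(\text{coefficient of }t^{g-1}\text{ in }\zeta_\phi(t)\big)
\]
in every genus. The case $g=2$ is \cite[Proposition 5.4]{LME}.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:D}]
For $n$ prime to $6$, let $Y_n$ be the Seifert space over $S^2$ with invariants
\[
(2,1),\ (3,-1),\ (6,-1),\ (n,1),\ (n,-1).
\]
It has $H_1(Y_n)=\Z$, so it has a unique torsion spin$^c$ structure $\s$, which is self-conjugate. It is the mapping torus of a diffeomorphism $\phi$ of order $6n$ on a surface of genus $6n-5$, with quotient $S^2$. For $n>1$ it is an $RSF$-space by \cite[Example 4.4]{LME}, which rests on \cite{Lin}. The manifold $Y_1$ is the zero surgery on a trefoil, so $\HM(Y_1,\s)=0$.

Counting the orbits of $\phi$ gives
\[
\zeta_\phi(t)=\frac{1-t^{6n}}{(1-t^{3n})(1-t^{2n})(1-t^n)}\cdot\left(\frac{1-t^{6n}}{1-t^6}\right)^2.
\]
The first factor is a series in $t^n$ and the second is a polynomial in $t^6$. Only the constant term of the first factor contributes to the coefficient of $t^{6n-6}$. Hence $\tau(Y_n,\s)=\pm n$.

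We now use the standard rational homology cobordism which adds two complementary singular fibers (compare \cite{Lec}). Let $S^1$ act on $S^1\times D^3$ with weight $n$ on the first factor and by rotation on the second. Glue this to $Y_1\times[0,1]$ along neighborhoods of regular fibers in the boundaries. The result is a cobordism $C:Y_1\to Y_n$, and $H_*(C,Y_1)$ is $\Z/n$, concentrated in degree one. A regular fiber is six times a generator of $H_1(Y_1)$. So $H_1(C)=\Z$, and $H_1(Y_1)$ has index $n$ in it. By duality $H_1(C,Y_n)=0$, so $H_1(Y_n)\to H_1(C)$ is an isomorphism.

Let $X$ be the double of $C$, which has $b^+=1$. Cutting along $Y_1$ or along $Y_n$ gives rational homology cobordisms $W_1$ and $W_n$. Both have $i^*=j^*$, and Mayer--Vietoris gives
\[
H_1(W_1)=\Z,\quad|\det i^*|=n;\qquad\qquad H_1(W_n)=\Z\oplus\Z/n,\quad|\det i^*|=1.
\]
Thus $W_1$ has one torsion spin$^c$ structure and $W_n$ has $n$ of them, all with $d=0$.

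Let $T$ be the sum of the invariants of $X$ over the spin$^c$ structures which are torsion on $Y_1$, or equivalently on $Y_n$. Corollary \ref{cor:C} for $Y_1$ gives $T=\pm n$. On the other hand, $W_n$ has the same correspondence as the product $Y_n\times[0,1]$. If each of its $n$ torsion structures gave the same invariant as the product, we would have $T=\pm n\,\tau(Y_n,\s)=\pm n^2$. This is false for $n>1$.
\end{proof}

\section{Punctured three-tori}\label{sec:tori}

\subsection{Proof of Theorem \ref{thm:A}}
Let $L_0\subset H_2(X)$ be the image of $H_2(T_\circ)$. It is isotropic of rank three, so $b^+(X)\geq3$. We will complete $T_\circ$ to a closed hypersurface over which we have little control. We then show that every term of Theorem \ref{thm:B} vanishes except the one defined by the cup product.

\smallskip
\emph{Step 1: the hypersurface.} Since $b_1(X)\geq4$, some primitive class $\theta\in H^1(X)$ vanishes on $T_\circ$. Represent it by a possibly disconnected hypersurface which misses a neighborhood $T_\circ\times[-1,1]$, and add the boundary of that neighborhood as a further component.

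Whenever two components bound a complementary region with the same coorientation, tube them together, keeping the feet of the tube off $T_\circ\times\{1\}$. When this process stops, the dual graph is an oriented path or cycle. As $\theta$ is primitive, it is a cycle of length one. We obtain a connected non-separating hypersurface
\[
Y=T^3\#N
\]
dual to $\theta$, where $N$ is some closed three-manifold. We have $L_0\subset L$, so $r\geq3$. By the adjunction inequality \cite[Theorem 40.2.3]{KM}, we need only consider spin$^c$ structures which are torsion on the summand $T^3$.

Let $x_1,x_2,x_3$ be a basis of $H^1(T^3)$ with $\mu(x_1,x_2,x_3)=1$, and let $\gamma_1,\gamma_2,\gamma_3$ be the dual basis. The injectivity hypothesis says that $V$ projects onto $H_1(T^3;\R)$. Choose $v_a\in V$ projecting to $\gamma_a$.

Let $y_a$ be the operator on $\Lambda^*H^1(T^3;\R)$ which is $\frac12x_a\wedge$ in degree one and zero in other degrees. Put $\mathsf B=\HC(T^3)=\Lambda^1\oplus\Lambda^2$, on which $H_1(T^3)$ acts by contraction. On $\mathsf B$ we have $\sum_a(\gamma_ay_a+y_a\gamma_a)=1$. Let $M$ be any $\Z/2$-graded module over $\Lambda^*H_1(N;\R)$. On $\mathsf B\otimes M$ the odd operators $y_a$ anticommute with $H_1(N)$, so
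\begin{equation}\label{eq:comm}
\sum_a(v_ay_a+y_av_a)=1.
\end{equation}
Supercommutators have supertrace zero. Hence, on a finite-dimensional graded subspace preserved by all $v_a$ and $y_a$, every even endomorphism commuting with the $v_a$ has supertrace zero.

\smallskip
\emph{Step 2: the Lefschetz number vanishes.} We have $\HF^-(T^3)\cong\mathsf B\otimes\R[U]$ as a module \cite[Proposition 1.9]{OSabs}, and this is free over $\R[U]$. The connected sum formula \cite[Theorem 6.2]{OSprop} respects the action of $H_1$ (see \cite[Section 4]{LR}). Taking $U$-torsion submodules and applying \cite{KLT}, we get
\[
\HM(Y,\s)\cong\mathsf B\otimes\HF_{\mathrm{red}}(N,\s|_N),
\]
whether or not $\s|_N$ is torsion. As $i_*v_a=j_*v_a$, even maps induced by $W$ commute with the $v_a$. So $\Tr(\HM(W,\s_W))=0$.

If $\s$ is not torsion, its Floer complex is finite-dimensional and has no reducible generators. Proposition \ref{prop:glue} and the Hopf trace formula, as $t\to0$, then give $\sw(X,\s_W)=\pm\Tr(\HM(W,\s_W))=0$.

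It remains to compute $c(W,Y,\s)$ for torsion $\s$. We may assume that $b^+(W)=0$ and $b_1(W)=b_1(Y)$. By Lemma \ref{lem:top}, this means that $b^+(X)=r$ and $b_1(X)=r+1$.

\smallskip
\emph{Step 3: the terms $F_\ell$ vanish.} We have $\HC(Y)=\mathsf B\otimes\HC(N)$, and the $v_a$ preserve $F_\ell$. We claim that the $y_a$ do too.

Form $Z:Y\to Y$ from $N\times[0,1]$ by taking a boundary sum with $T^2\times D^2$ at each end. Arrange that $\gamma_b$ bounds the disc at the incoming end and $\gamma_c$ bounds the disc at the outgoing end, where $b\neq c$. The intersection form of $Z$ is zero, and $\s$ extends to a torsion structure $\ft$, so $\delta(\ft)=0$.

The map $m_Z$ intersects a class with the two-torus of the first filling, projects to a point, and multiplies by the two-torus of the second filling. So, up to sign in each degree, it is the identity of $\Lambda^*H^1(N)$ tensored with the map that sends $x_b$ to $x_a\wedge x_b$ and kills all other monomials. Here $\{a,b,c\}=\{1,2,3\}$. By \eqref{eq:shift} this map preserves $F_\ell$. The operator $y_a$ is half the sum of two such maps, which proves the claim. By Step 1, $\Tr(m_W|F_\ell)=0$ for all $\ell$.

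\smallskip
\emph{Step 4: the cup product term.} With the notation of Section \ref{sec:trace}, we now have $c(W,Y,\s)=\sum(-1)^q\beta_q$. By \eqref{eq:lhb},
\begin{equation}\label{eq:3c}
3\,c(W,Y,\s)=\sum_q(-1)^qq\,h_q-\sum_q(-1)^qq\,\lambda_q.
\end{equation}
Put $\rho_q=\sum_a\tr(y_a\iota_{v_a}m_W|\HC^q)$. Equation \eqref{eq:comm} and cyclicity of the trace give $h_q=\rho_q+\rho_{q+1}$. The operators $y_a$ anticommute with $\iota_\mu$ on $\Lambda$, so the Hopf trace formula gives
\begin{equation}\label{eq:hq}
\sum_q(-1)^qq\,h_q=\sum_q(-1)^q\rho_q=\sum_a\Tr\big(y_a\iota_{v_a}m_W|\Lambda\big).
\end{equation}

To evaluate this, let $u_a\in H^1(Y;\R)$ and $\alpha_a\in H_1(Y;\R)$. The operator $u_1\cdots u_s\,\iota_{\alpha_s}\cdots\iota_{\alpha_1}$ is the coefficient of $t_1\cdots t_s$ in $\Lambda^*(1+\sum t_a\,u_a\otimes\alpha_a)$. By \eqref{eq:det},
\begin{equation}\label{eq:coef}
\Tr\big(u_1\cdots u_s\,\iota_{\alpha_s}\cdots\iota_{\alpha_1}m_W\big)=[t_1\cdots t_s]\,\det\Big(A-B-\sum_at_a\,u_a\otimes\alpha_aB\Big).
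\end{equation}
Since $A-B$ has corank $r$, this vanishes for $s<r$. The degree operator on $\Lambda$ is a sum of operators with $s=1$, so the second sum in \eqref{eq:3c} is zero. One checks on monomials that
\[
y_1=\tfrac12x_1x_2\,\iota_{\gamma_2}+\tfrac12x_1x_3\,\iota_{\gamma_3}-x_1x_2x_3\,\iota_{\gamma_3}\iota_{\gamma_2},
\]
and cyclically. So $c(W,Y,\s)=0$ if $r>3$. This proves that $\sw(X)=0$ unless $b^+(X)=3$ and $b_1(X)=4$.

Suppose now that $b^+(X)=3$ and $b_1(X)=4$. Then $r=3$, $b^+(W)=0$ and $b_1(W)=b_1(Y)$. Take an oriented integral basis $w_1,w_2,\dots$ of $H^1(W)$ whose first three members span $\ker(A-B)$. Put $\kappa_a=Aw_a=Bw_a$ for $a\leq3$, and
\[
\Delta=\det\big(x_1,x_2,x_3,(A-B)w_4,(A-B)w_5,\dots\big).
\]
By \eqref{eq:MV}, $|\Delta|=[L:L_0]$. Lifts of $w_1,w_2,w_3$ complete $\theta$ to a basis of $H^1(X)$, so $|\mu(\kappa_1,\kappa_2,\kappa_3)|=\det(X)$. Reading off the first three columns in \eqref{eq:coef}, we find
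\[
\sum_a\Tr\big(y_a\iota_{v_a}m_W|\Lambda\big)=\Delta\sum_{(a,b,c)}(v_a\wedge\gamma_b\wedge\gamma_c)(\kappa_1,\kappa_2,\kappa_3),
\]
where $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$.

The functional $\mu(\kappa_2,\kappa_3,\cdot)$ lies in $V$, because $\kappa_2\cup\kappa_3$ extends over $X$. An element of $V$ is now determined by its projection to $H_1(T^3;\R)$. Therefore
\[
\mu(\kappa_2,\kappa_3,\cdot)=\sum_{(a,b,c)}(\gamma_b\wedge\gamma_c)(\kappa_2,\kappa_3)\,v_a.
\]
Evaluate on $\kappa_1$ and sum over the cyclic permutations of the $\kappa$'s. This shows that \eqref{eq:hq} equals $3\Delta\,\mu(\kappa_1,\kappa_2,\kappa_3)$. Thus
\begin{equation}\label{eq:cfinal}
c(W,Y,\s)=\pm\det(X)\,[L:L_0],
\end{equation}
with a sign independent of $\s$.

\smallskip
\emph{Step 5: counting spin$^c$ structures.} We may assume $\det(X)\neq0$. Then \eqref{eq:hq} is nonzero, so $m_W$ is not nilpotent on $\HC(Y)$. By \eqref{eq:shift}, no spin$^c$ structure on $X$ that is torsion on $Y$ can have $\delta>0$. Lemma \ref{lem:top} and Elkies' theorem show that $Q$ is diagonal, of rank $-\sigma(X)$. It therefore has exactly $2^{-\sigma(X)}$ characteristic vectors of square $\sigma(X)$.

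By Lemma \ref{lem:top} and \eqref{eq:deg}, there are $2^{-\sigma(X)}[\bar L:L]$ structures $\s_W$ that have equal torsion restrictions to the ends and satisfy $d(\s_W)=0$. Each contributes \eqref{eq:cfinal}. Hence
\[
\sw(X)=\pm2^{-\sigma(X)}\det(X)\,[\bar L:L_0].
\]
Since $\bar L/L_0$ is the torsion subgroup of $H_2(X)/L_0$, this completes the proof. \qed

\begin{remark}
Suppose $b_1(X)\geq4$, $b^+(X)\geq2$, and $X$ contains a non-separating three-torus for which $H_2(T^3)\to H_2(X)$ is not injective. Then $r\leq2$, so $b_1(X)\neq r+1$. The adjunction inequality and Corollary \ref{cor:C} give $\sw(X)=0$. Together with Theorem \ref{thm:A}, this covers all homology tori with $b^+\geq2$ that contain a non-separating three-torus.
\end{remark}

\subsection{Some examples}

\begin{example}\label{ex:k4}
Fix $k\geq2$. In $T^4\#4(S^1\times S^3)$, let $g_a$ be the four coordinate circles and let $s_a$ be the four new generators of $\pi_1$. Surger loops representing $s_a^kg_a^{-1}$, and call the result $X$. By general position, the loops can be chosen to miss the six coordinate two-tori and a thin neighborhood of the spine of a coordinate $T_\circ$.

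We have $H_1(X)=\Z^4$ and $\chi(X)=0$, so $X$ is a homology four-torus. The six tori have a unimodular intersection matrix, and so form a basis of $H_2(X)$. The basis of $H^1(X)$ dual to the $s_a$ takes the values $k\delta_{ab}$ on the $g_b$. It follows that the cup product identifies $\Lambda^2H^1(X)$ with $k^2H^2(X)$, and that $\det(X)=k^4$. Theorem \ref{thm:A} gives
\[
\sw(X)=\pm k^4.
\]

Suppose a homology torus with this cohomology ring contains a non-separating three-torus. The image of its $H^1$ in $H^1(T^3)$ has index $k^4$. The image of $\Lambda^2H^1$ in $H^2(T^3)$ then has index $k^8$, and the image of $H^2$ has index $k^8/k^6=k^2$. So its sum of invariants is $\pm k^6$. We conclude that $X$ contains no non-separating three-torus.
\end{example}

\begin{example}\label{ex:k6}
Let $M$ be the Seifert space over $T^2$ with invariants $(k^2,1)$ and $(k^2,-1)$. It is a homology three-torus with triple cup product $\pm k^2$, and it contains a non-separating torus $T$. In $(S^1\times M)\#(S^1\times S^3)$, surger a loop representing $s^{k^2}g^{-1}$ and missing $S^1\times T$. Here $g=S^1\times\mathrm{pt}$ and $s$ is the new generator.

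The result $X'$ is a homology four-torus with $\Lambda^2H^1(X')=k^2H^2(X')$ and $\det(X')=k^4$. By Poincar\'e duality these data determine the cohomology ring, so $H^*(X')\cong H^*(X)$. But $X'$ contains a non-separating three-torus, so $\sw(X')=\pm k^6$. Thus no formula in terms of the cohomology ring alone computes $\sw$ for all homology four-tori.
\end{example}

\end{document}
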